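\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thmi}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{observation}[equation]{Observation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{situation}[thmi]{Situation}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tX}{\widetilde X}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
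\newcommand{\bSt}{\mathbf{St}}
\newcommand{\bFil}{\mathbf{Fil}}
\newcommand{\bRep}{\mathbf{Rep}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Automatic splitting and the derived moduli of Stokes data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Porta and Teyssier that the Stokes data attached to a good sheaf of irregular values, in any dimension, form a locally geometric derived stack locally of finite presentation. We show that, with stable coefficients, the splitting condition in the definition of a Stokes functor follows from the induction condition. The moduli stack is then obtained by finite limits from stacks of representations of finite posets.
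\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat bundle with irregular singularities is not determined by its monodromy. Following Deligne and Malgrange \cite{Ma}, one records the missing information by filtering the flat sections according to their growth. The filtration is indexed by a finite poset, which changes with the direction in which one approaches the singularity. Mochizuki extended this description to higher dimension \cite{Mo1,Mo2}; see also \cite{Sab}.

On curves, moduli spaces of such Stokes data were constructed in \cite{BV,Bo,BY}. In arbitrary dimension, Porta and Teyssier constructed a derived moduli stack \cite{PT}, using foundations laid in \cite{PT2}. Lampetti has since studied its good moduli spaces \cite{La}, and Corr\^ea has given a $1$-categorical presentation of Stokes torsors \cite{Co}. The purpose of this paper is to simplify the proof of the main theorem of \cite{PT}, whose setting is the following.

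\begin{situation}\label{sit}
Let $D$ be a normal crossing divisor in a complex manifold $X$ with a smooth compactification. As in \cite[\S10.1]{PT}, this means that $X$ is the complement of a closed analytic subset in a compact complex manifold $\overline X$, in which $D$ has analytic closure. Let $\pi\colon\tX\to X$ be the real blow-up along $D$, and let $\sI$ be a good sheaf of irregular values on $\tX$, possibly ramified (see Recollection~\ref{local}). Its stalks are finite posets, where $a\le b$ means that $e^{a-b}$ has moderate growth. Fix a finite subanalytic stratification $P$ of $\tX$ for which $\sI$ is constructible, and let
\[ \cI\to\Pi_\infty(\tX,P) \]
be the corresponding cocartesian fibration over the $\infty$-category of exit paths.
\end{situation}

Let $\cE$ be a stable $\infty$-category. For a functor $F\colon\cI\to\cE$, write $F_x$ for its restriction to the fibre $\sI_x$. One calls $F$ a \emph{Stokes functor} if it satisfies two conditions.

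\medskip\noindent\textbf{Splitting condition.}
Each $F_x$ is a left Kan extension from the underlying set of $\sI_x$.

\medskip\noindent\textbf{Induction condition.}
For each exit path $\gamma\colon x\to y$, the natural map $\gamma_!F_x\to F_y$ is an equivalence. Here $\gamma_!$ is left Kan extension along $\sI_x\to\sI_y$.

\medskip
Fix an animated commutative ring $k$. For an animated commutative $k$-algebra $A$, let $\bSt_\cI(A)$ be the space of Stokes functors $\cI\to\Mod_A$ with perfect values.

\begin{thmi}[Porta--Teyssier, {\cite[Theorem 1.6]{PT}}]\label{main}
In Situation~\ref{sit}, the derived prestack $\bSt_\cI$ is a locally geometric stack, locally of finite presentation over $k$. If $x\colon\Spec(A)\to\bSt_\cI$ classifies $F$, then canonically
\[ x^*\mathbb T_{\bSt_\cI}\simeq\Hom_{\Fun(\cI,\Mod_A)}(F,F)[1]. \]
\end{thmi}

The induction condition describes a limit of $\infty$-categories, and is easy to handle. The splitting condition is not of this kind, and much of \cite{PT,PT2} is devoted to controlling it. That proof combines a d\'evissage by graduation functors, an elementarity criterion for polyhedra, a spreading out theorem and descent along Galois covers. It shows that the category of Stokes functors is of finite type and compatible with tensor products, and then applies the theory of moduli of objects. We avoid these steps by showing that the splitting condition is redundant.

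\begin{thmi}\label{auto}
In Situation~\ref{sit}, let $\cE$ be any stable $\infty$-category. Every functor $\cI\to\cE$ satisfying the induction condition satisfies the splitting condition.
\end{thmi}

The proof takes place on a line in a fibre of $\pi$. On an interval where each pair of irregular values changes order at most once, the functors satisfying the induction condition are just the representations of one finite poset. On the longest such intervals allowed by the highest pole order, this poset is disconnected, and we can argue by induction on the number of irregular values. The same description of intervals shows that nothing changes as one moves along a stratum of $D$, which takes care of the noncompactness of $X$. Theorem~\ref{main} then follows from the geometricity of the stack of perfect complexes. No result proved in \cite{PT} or \cite{PT2} is used.

Theorem~\ref{auto} appears to be new. For two irregular values on a circle it is observed in \cite[Example 4.2.6]{PT}. Several ingredients have classical counterparts, in which local splitting is part of the hypotheses. Separating irregular values by their leading terms on sectors of opening $\pi/\kappa$, where $\kappa$ is the pole order, goes back at least to \cite{Ma}. Local constancy along strata is the topological side of isomonodromy; see \cite{Mo2,Sab}. Proposition~\ref{patch} is a form of Milnor patching \cite[\S2]{Mi}, and its proof follows the usual pattern for derived versions, as in \cite[\S16.2]{SAG}. For flags of vector spaces it corresponds to the unique factorization of a relative position along a reduced word; see \cite[\S3.1]{Say} for this fact in the context of Stokes data. The use of exodromy to obtain finiteness is taken from \cite{PT}.

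\medskip\noindent\textbf{Linear overview.}
Section~\ref{s:sheaves} recalls the facts on constructible sheaves that we need. Section~\ref{s:line} treats the line. Section~\ref{s:flat} deduces Theorem~\ref{auto} and the local constancy along strata, and Section~\ref{s:geom} proves Theorem~\ref{main}. The appendix, which is not needed for these theorems, recovers the axiomatic variant \cite[Theorem 8.1.3]{PT}.

\section{Constructible sheaves and filtered functors}\label{s:sheaves}

\subsection{Exodromy}

A \emph{subanalytic stratified space} $(Z,P)$ is a locally closed subanalytic subset of a real analytic manifold, with a locally finite stratification by subanalytic subsets.

\begin{recollection}[{\cite[Theorems 0.3.1 and 5.3.9]{HPT}}]\label{exo}
Let $(Z,P)$ be such a space.
\begin{enumerate}
\item Constructible sheaves of spaces on $(Z,P)$ are equivalent to functors from $\Pi_\infty(Z,P)$ to spaces, compatibly with pullback along stratified maps. The objects of $\Pi_\infty(Z,P)$ are the points of $Z$. Stalks correspond to values, and global sections to the limit.
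\item Refining $P$ induces a localization functor on exit paths. In particular it does not change limits.
\item If $Z$ is relatively compact in the ambient manifold, then $\Pi_\infty(Z,P)$ is a finite $\infty$-category.
\end{enumerate}
\end{recollection}

We also use proper base change for sheaves of spaces on locally compact Hausdorff spaces \cite[Corollary 7.3.1.18]{HTT}. Our spaces are paracompact and finite dimensional, so equivalences of sheaves are detected on stalks \cite[\S7.2]{HTT}. In particular, sections can be glued along finite closed covers.

\subsection{Filtered functors}

Fix a stable $\infty$-category $\cE$.

\begin{notation}
For a finite poset $Q$, put $\Rep(Q)=\Fun(Q,\cE)$. A map of finite posets $f\colon Q\to Q'$ gives an \emph{induction} functor $f_!$, left adjoint to restriction:
\[ (f_!F)(a)=\colim_{f(b)\le a}F(b). \]
These colimits are finite, so they exist and commute with exact changes of coefficients. For $V\in\cE$ and $b\in Q$, let $V_{\ge b}\in\Rep(Q)$ be induced from $V$ along $\{b\}\to Q$. It equals $V$ on the elements $a\ge b$ and vanishes elsewhere. An object of $\Rep(Q)$ is \emph{split} if it is a finite direct sum of objects $V_{\ge b}$. Since $f_!(V_{\ge b})=V_{\ge f(b)}$, induction preserves split objects.
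\end{notation}

\begin{defin}
For a constructible sheaf of finite posets $\sI$ on $(Z,P)$, put
\[ \Fil(Z)=\Fil(Z,\sI)=\lim_{z\in\Pi_\infty(Z,P)}\Rep(\sI_z), \]
the transition functors being induction.
\end{defin}

This limit does not depend on $P$, by Recollection~\ref{exo}(2), and is contravariant in $Z$. When $\sI(Z)$ is finite, the maps $\sI(Z)\to\sI_z$ give an induction functor
\begin{equation}\label{ind}
\Rep(\sI(Z))\to\Fil(Z),
\end{equation}
compatible with restriction in $Z$.

\begin{rem}\label{cocart}
If $\cI\to\Pi_\infty(Z,P)$ is the fibration attached to $\sI$, then $\Fil(Z)$ is the $\infty$-category of functors $\cI\to\cE$ satisfying the induction condition. Indeed, functors $\cI\to\cE$ are the sections of the cartesian fibration with fibres $\Rep(\sI_z)$ and transition functors given by restriction \cite[\S7]{GHN}. This fibration is also cocartesian, via induction. The induction condition singles out its cocartesian sections, and these form the limit \cite[Corollary 3.3.3.2]{HTT}.
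\end{rem}

\section{Stokes structures on a line}\label{s:line}

\subsection{Patching representations of posets}

\begin{prop}\label{patch}
Let $Q_0,Q',Q'',Q_1$ be four posets with the same finite underlying set. Suppose that the relation $\le_0$ is the intersection of $\le'$ and $\le''$, and that $\le_1$ is their union. Then induction gives an equivalence
\[ L\colon\Rep(Q_0)\xrightarrow{\ \sim\ }\Rep(Q')\times_{\Rep(Q_1)}\Rep(Q''). \]
\end{prop}

\begin{proof}
An object of the target is a triple $F=(F',F'',F_1)$, where $F_1$ is identified with the inductions of both $F'$ and $F''$. The functor $L$ has a right adjoint $R$, given by
\[ (RF)(a)=F'(a)\times_{F_1(a)}F''(a). \]
Both functors are exact. It suffices to show that the unit is an equivalence and that $R$ kills no nonzero object.

Every $G\in\Rep(Q_0)$ is a finite iterated extension of objects $V_{\ge b}$. To see this, extend $\le_0$ to a total order and let $b$ be the first element with $G(b)\ne0$. The cofibre of $G(b)_{\ge b}\to G$ vanishes at $b$ and before $b$, and we repeat. So we may check the unit on $V_{\ge b}$. Its value at $a$ is
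\[
\begin{array}{ll}
V\to V\times_VV & \text{if both $b\le'a$ and $b\le''a$ hold,}\\
0\to V\times_V0 & \text{if exactly one of them holds,}\\
0\to 0\times_00 & \text{if neither holds.}
\end{array}
\]
All three maps are equivalences.

Now let $F\ne0$. Among the elements where $F'$ or $F''$ is nonzero, choose $a$ minimal for $\le_1$. The object $F_1(a)$ is the colimit of $F'$ over the subposet $S=\{b\mid b\le_1a\}$ of $Q'$. The element $a$ is maximal in $S$, and $F'$ vanishes on the rest of $S$. So $F'|_S=F'(a)_{\ge a}$, and $F'(a)\to F_1(a)$ is an equivalence. The same holds for $F''$. Hence $(RF)(a)\simeq F'(a)\simeq F''(a)$, which is nonzero.
\end{proof}

\subsection{Short intervals}\label{ss:short}

Let $I$ be a finite set of polar parts, that is, of finite sums $\sum c_rw^{-r}$ with $c_r\in\mathbb C$ and $r\in\mathbb Q_{>0}$. If $a\ne b$ and $a-b$ has leading term $c\,w^{-r}$, then for $t\in\R$ we put
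\[ a<_tb\iff\Real(c\,e^{-irt})<0. \]
This defines a constructible sheaf of posets on $\R$. Its stalk at $t$ is $I_t=(I,\le_t)$. Its sections over an interval $J$ form the poset $I_J$, in which $a<b$ if and only if $a<_tb$ for all $t\in J$.

The \emph{Stokes directions} of $\{a,b\}$ are the $t$ at which $a$ and $b$ are incomparable. They form an arithmetic progression of step $\pi/r$, and the order of the pair reverses at each of them. We call $t$ \emph{generic} if it is a Stokes direction of no pair, so that $I_t$ is totally ordered. Let $\kappa$ be the largest pole order $r$ of a difference, with $\kappa=1$ if $|I|\le1$.

\begin{defin}
A compact interval is \emph{short} if its endpoints are generic and its length is at most $\pi/\kappa$.
\end{defin}

A short interval $J$ contains at most one Stokes direction of each pair. Hence $a<b$ in $I_J$ if and only if this holds at both endpoints of $J$.

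\begin{observation}\label{cut}
Cut an interval, or $\R$ itself, into closed intervals $J_n=[t_n,t_{n+1}]$. After adding the $t_n$ to the stratification, the exit paths form a zigzag of points and open intervals. So $\Fil$ of the whole is the limit of
\[ \cdots\leftarrow\Fil(J_{n-1})\to\Rep(I_{t_n})\leftarrow\Fil(J_n)\to\cdots. \]
Thus an object is given by objects over the $J_n$ and equivalences at the cut points, with no further compatibility.
\end{observation}

\begin{prop}\label{short}
If $J$ is short, then induction $\Rep(I_J)\to\Fil(J)$ is an equivalence.
\end{prop}

\begin{proof}
We use induction on the number of Stokes directions in $J$. If there is at most one, choose $s\in J$ such that all other points are generic. For the stratification defined by $s$, the point $s$ is initial among exit paths. So $\Fil(J)\simeq\Rep(I_s)$, and $I_J=I_s$.

Otherwise, cut $J$ at a generic point $t$ lying between two Stokes directions. The two halves $J'$ and $J''$ are short. The order of $I_J$ is the intersection of those of $I_{J'}$ and $I_{J''}$. The order of $I_t$ is their union: if $a<_tb$, then one of the halves contains no Stokes direction of $\{a,b\}$, and $a<b$ throughout that half. Proposition~\ref{patch}, the inductive hypothesis and Observation~\ref{cut} give
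\[ \Rep(I_J)\simeq\Rep(I_{J'})\times_{\Rep(I_t)}\Rep(I_{J''})\simeq\Fil(J')\times_{\Rep(I_t)}\Fil(J'')\simeq\Fil(J).\qedhere \]
\end{proof}

\subsection{Automatic splitting}

\begin{thm}\label{line}
For every $F\in\Fil(\R,I)$ and every $t\in\R$, the object $F_t$ is split.
\end{thm}

\begin{proof}
We use induction on $|I|$, the case $|I|\le1$ being trivial. Partition $I$ into \emph{blocks} according to the coefficient of $w^{-\kappa}$. There are at least two blocks. If $a$ and $b$ lie in different blocks, the leading term of $a-b$ has order $\kappa$ and depends only on the two blocks. In particular, for generic $t$ each block is an interval of the totally ordered set $I_t$.

Choose $t_0$ such that all the points $t_n=t_0+n\pi/\kappa$, $n\in\mathbb Z$, are generic. The intervals $J_n=[t_n,t_{n+1}]$ are short. Two elements of different blocks have a Stokes direction in $J_n$, so the poset $I_{J_n}$ is the disjoint union of the posets $B_{J_n}$, where $B$ runs over the blocks. By Proposition~\ref{short}, $F|_{J_n}$ is induced from a representation of this disjoint union. Hence there are objects $F^{B,n}\in\Fil(J_n,B)$ with
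\begin{equation}\label{blocks}
F_t\simeq\bigoplus_B\,(B_t\hookrightarrow I_t)_!\,F^{B,n}_t\qquad\text{for all }t\in J_n.
\end{equation}

We claim that for generic $t\in J_n$, the object $F^{B,n}_t$ is determined by $F_t$. Let $c$ be the largest element of $I_t$ lying below $B$. On $B\cup\{c\}$, the summands of \eqref{blocks} indexed by blocks above $B$ vanish, and those indexed by blocks below $B$ are constant. The summand indexed by $B$ vanishes at $c$ and restricts to $F^{B,n}_t$ on $B$. Therefore
\[ F^{B,n}_t\simeq\cofib\bigl(F_t(c)\to F_t|_B\bigr), \]
where $F_t(c)$ is viewed as a constant functor on $B_t$. If $B$ is the lowest block, the same formula holds with $0$ in place of $F_t(c)$. This proves the claim.

It follows that $F^{B,n-1}$ and $F^{B,n}$ are equivalent at $t_n$. By Observation~\ref{cut}, the $F^{B,n}$ glue to an object of $\Fil(\R,B)$. Since $|B|<|I|$, all the $F^{B,n}_t$ are split. By \eqref{blocks}, so is $F_t$.
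\end{proof}

\section{Stokes structures and flat bundles}\label{s:flat}

We now work in Situation~\ref{sit}. Let $X_l\subset X$ be the locus where exactly $l$ local branches of $D$ meet. These loci are subanalytic in $\overline X$, and they define a finite stratification, which we denote by $(X,D)$.

\subsection{Reduction to a line}

We use only the following local description of a good sheaf of irregular values.

\begin{recollection}[{\cite[\S\S2.1, 2.4, 3.1]{Mo1}, \cite[Lecture 9]{Sab}}]\label{local}
Over $X_0$, the map $\pi$ is a homeomorphism and $\sI$ is locally constant, with stalks having at most one element.

Near a point of $X_l$ with $l\ge1$, choose coordinates $(z_1,\dots,z_l,y)$ such that $D=\{z_1\cdots z_l=0\}$. Over a small polydisc $\Delta\subset X_l$ we have $\pi^{-1}(\Delta)=(\R/2\pi\mathbb Z)^l\times\Delta$, with coordinates $\theta_j=\arg z_j$ and $y$. The pullback of $\sI$ to $\R^l\times\Delta$ is constant as a sheaf of sets, with finite fibre $I$. For some $d\ge1$, the elements of $I$ are meromorphic functions of $(z_1^{1/d},\dots,z_l^{1/d},y)$ with poles along $D$, taken modulo holomorphic ones. Goodness implies that the difference of two distinct elements has the form
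\[ a-b=z^{-m}u,\qquad m=m_{ab}\in(\tfrac1d\mathbb N)^l\setminus\{0\}, \]
where $u$ is an invertible holomorphic function of these variables. The order is given by
\begin{equation}\label{order}
a<_{(\theta,y)}b\iff\Real\bigl(u(0,y)\,e^{-i\langle m,\theta\rangle}\bigr)<0.
\end{equation}
\end{recollection}

\begin{observation}\label{diag}
Fix $(\theta,y)$ and consider the \emph{diagonal line}
\[ \R\to\tX,\qquad t\mapsto(\theta_1+t,\dots,\theta_l+t,y). \]
For $a\in I$, let $\bar a$ be the polar part in $w$ obtained by substituting $z_j^{1/d}=e^{i\theta_j/d}w^{1/d}$. For $a\ne b$, the leading term of $\bar a-\bar b$ is
\[ u(0,y)\,e^{-i\langle m,\theta\rangle}\,w^{-|m|},\qquad|m|=m_1+\dots+m_l>0. \]
So $a\mapsto\bar a$ is injective. By \eqref{order}, the pullback of $\sI$ to the diagonal line is the sheaf attached in \S\ref{ss:short} to the set of the $\bar a$. The number $\kappa=\max|m_{ab}|$ does not depend on $(\theta,y)$.
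\end{observation}

\begin{proof}[Proof of Theorem~\ref{auto}]
By Remark~\ref{cocart}, we must show that $F_x$ is split for all $F\in\Fil(\tX)$ and $x\in\tX$. Over $X_0$ there is nothing to prove. Otherwise, pull $F$ back to a diagonal line through $x$ and apply Theorem~\ref{line}.
\end{proof}

\subsection{Local constancy along strata}

Suppose that $\cE$ is small. Let $\fS$ be the constructible sheaf of spaces on $\tX$ corresponding to the functor $x\mapsto\Rep(\sI_x)^\simeq$, where $(-)^\simeq$ is the maximal $\infty$-groupoid. Its space of sections over a locally closed subanalytic subset $Z$ is $\Fil(Z)^\simeq$.

\begin{prop}\label{const}
The sheaf $\pi_*\fS$ is constructible on $(X,D)$, and its stalk at $x$ is $\Fil(\pi^{-1}(x))^\simeq$.
\end{prop}

\begin{proof}
The formula for the stalks is proper base change, and local constancy over $X_0$ is clear. By base change again, it remains to consider the direct image along $\pi^{-1}(\Delta)\to\Delta$, with $\Delta$ as in Recollection~\ref{local}. Using $\theta_1$ and the $\theta_j-\theta_1$ as angular coordinates, we factor this map as
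\[ \pi^{-1}(\Delta)=S^1\times N\xrightarrow{\ q\ }N=(S^1)^{l-1}\times\Delta\to\Delta. \]
The fibres of $q$ are the images of the diagonal lines. A locally constant sheaf on $N$ is pulled back from $(S^1)^{l-1}$, so its direct image on $\Delta$ is constant. It therefore suffices to show that $q_*\fS$ is locally constant.

Fix $n_0\in N$, and cut $S^1$ into finitely many closed arcs, at least two, which are short in the fibre over $n_0$. By \eqref{order} and continuity, there is a ball $W$ around $n_0$ such that at each cut point $t$, the total order at $(t,n)$ is independent of $n\in W$. The arcs are then short over every $n\in W$. Let $C$ range over the poset of arcs and cut points. Since the order over a short interval is read off at its endpoints, the restriction
\[ \sI(C\times W)\to\sI(C\times\{n\}) \]
is an isomorphism of posets for all $n\in W$.

The induction functors \eqref{ind} give a map
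\[ \Lambda:=\lim_C\Rep(\sI(C\times W))^\simeq\longrightarrow\lim_C\Fil(C\times W)^\simeq\simeq(q_*\fS)(W), \]
and hence a map from the constant sheaf with value $\Lambda$ to $q_*\fS|_W$. By base change, its stalk at $n$ is the limit of the induction maps
\[ \Rep(\sI(C\times\{n\}))^\simeq\to\Fil(C\times\{n\})^\simeq. \]
These are equivalences by Proposition~\ref{short}.
\end{proof}

\section{Geometricity}\label{s:geom}

\subsection{Finite limits of stacks}

\begin{defin}
A derived stack over $k$ is \emph{admissible} if it is the union of an increasing sequence of open substacks, each geometric and locally of finite presentation.
\end{defin}

An admissible stack is locally geometric and locally of finite presentation in the sense of \cite{TV}. For a finite poset $Q$, put $\bRep_Q(A)=\Fun(Q,\Perf_A)^\simeq$. For a constructible sheaf of finite posets $\sI$ on a subanalytic stratified space $(Z,P)$, put
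\[ \bFil(Z)=\bFil(Z,\sI)=\lim_{z\in\Pi_\infty(Z,P)}\bRep_{\sI_z}. \]
Its $A$-points form the space $\Fil(Z)^\simeq$ for $\cE=\Perf_A$.

\begin{lem}\label{adm}
Finite limits of admissible stacks are admissible. If $Z$ is compact, then $\bFil(Z)$ is admissible.
\end{lem}

\begin{proof}
Geometric stacks locally of finite presentation are stable under fibre products and under passage to open substacks \cite{HAG}. If $M$, $M'$ and $S$ are exhausted by $M_n$, $M'_n$ and $S_n$, then $M\times_SM'$ is exhausted by the open substacks
\[ (M_n\times_SS_n)\times_{S_n}(M'_n\times_SS_n). \]
The final stack is admissible, so the first assertion follows.

We use two facts from \cite[Proposition 3.7 and Sub-lemma 3.9]{TV}, applied over $\mathbb Z$ and base changed to $k$. First, in the stack $\mathbf{Perf}$ of perfect complexes, the open substack of complexes with Tor-amplitude in $[-n,n]$ is geometric and locally of finite presentation. Second, for perfect $A$-modules $E$ and $E'$, the stack of maps $E\to E'$ is $r$-geometric and of finite presentation over $A$, with $r$ bounded in terms of their amplitudes.

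Hence $\bRep_{\Delta^0}=\mathbf{Perf}$ and $\bRep_{\Delta^1}$ are admissible. Any finite poset $Q$ is built from $\Delta^0$ and $\Delta^1$ by finite colimits of $\infty$-categories, so $\bRep_Q$ is admissible. For compact $Z$, the limit defining $\bFil(Z)$ is finite by Recollection~\ref{exo}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}

By Theorem~\ref{auto} and Remark~\ref{cocart}, we have $\bSt_\cI=\bFil(\tX)$. Apply Proposition~\ref{const} with $\cE=\Perf_A$. The sheaf $\pi_*\fS$ is functorial in $A$, so exodromy on $(X,D)$ gives
\[ \bSt_\cI\simeq\lim_{x\in\Pi_\infty(X,D)}\bFil(\pi^{-1}(x)). \]
This limit is finite because $X$ is relatively compact in $\overline X$. The fibres of $\pi$ are compact, so Lemma~\ref{adm} shows that $\bSt_\cI$ is admissible.

We compute the tangent complex by the standard loop space argument, as in \cite[\S3]{TV}. Let $x\in\bSt_\cI(A)$ classify $F$. Put $T=x^*\mathbb T_{\bSt_\cI}$ and $H=\Hom_{\Fun(\cI,\Mod_A)}(F,F)$. Let $N$ be a connective perfect $A$-module, and let $A\oplus N$ be the trivial square-zero extension. By the definition of the tangent complex, $\Omega^\infty(T\otimes_AN)$ is the fibre at $x$ of $\bSt_\cI(A\oplus N)\to\bSt_\cI(A)$. Taking loops at the trivial deformation identifies $\Omega^\infty(T[-1]\otimes_AN)$ with the fibre at the identity of
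\[ \Aut\bigl(F\otimes_A(A\oplus N)\bigr)\to\Aut(F). \]
By Nakayama's lemma, every endomorphism lifting the identity is invertible. By adjunction, the space of endomorphisms of $F\otimes_A(A\oplus N)$ is $\Map(F,F\oplus(F\otimes_AN))$. So the fibre is $\Map(F,F\otimes_AN)$. As $N$ is perfect, we obtain an equivalence
\[ \Omega^\infty(T[-1]\otimes_AN)\simeq\Omega^\infty(H\otimes_AN), \]
natural in $N$.

This determines an equivalence $T[-1]\simeq H$. Indeed, the rule $M\mapsto\Omega^\infty(M\otimes_A-)$ identifies $\Mod_A=\mathrm{Ind}(\Perf_A)$ with the left exact functors from $\Perf_A$ to spaces. Such a functor is determined by its restriction to connective objects, since every perfect module has the form $N[-n]$ with $N$ connective, and the value on $N[-n]$ is the $n$-fold loop space of the value on $N$. \qed

\section{Appendix: general Stokes stratified spaces}

Porta and Teyssier also prove a variant of Theorem~\ref{main} in which the irregular values are replaced by axioms \cite[Theorem 8.1.3]{PT}. Finite limits give this variant as well. Here we do not claim that splitting is automatic.

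\subsection{Statement}

Let $\bSt(Z,\sI)\subset\bFil(Z,\sI)$ be the subprestack of objects which are split, as functors to $\Mod_A$, at every point. A sheaf $\sJ$ is \emph{elementary} on $C$ if, for all presentable stable coefficients, induction from its underlying sheaf of sets $\sJ^{\mathrm{set}}$ is an equivalence on Stokes functors over $C$.

A map of finite posets $p\colon J\to K$ is a \emph{level map} if $p(a)<p(b)$ implies $a<b$. We write $J_p$ for the disjoint union of its fibres, each with the induced order.

The hypothesis of \cite[Theorem 8.1.3]{PT} is that of a strongly proper family locally admitting a ramified vertically piecewise elementary level structure. It implies (a) and (b) below.

\begin{thm}\label{general}
Let $f\colon Z\to Y$ be a proper subanalytic map, and let $\sI$ be a constructible sheaf of finite posets on $(Z,P)$. Assume the following.
\begin{enumerate}
\item[(a)] There is a subanalytic stratification $R$ of $Y$, with $\Pi_\infty(Y,R)$ finite, such that $f_*$ sends $P$-constructible sheaves to $R$-constructible sheaves.
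\item[(b)] Each fibre of $f$ has a finite subanalytic covering $Z'$ carrying a chain
\[ \sI|_{Z'}=\sI^e\xrightarrow{p_e}\cdots\xrightarrow{p_1}\sI^0=* \]
of constructible sheaves of finite posets, constant as sheaves of sets. Each $p_j$ is a level map on stalks. For each $j$, every point of $Z'$ lies in a closed subanalytic subset on which $\sI^j_{p_j}$ is elementary.
\end{enumerate}
Then the conclusions of Theorem~\ref{main} hold for $\bSt(Z,\sI)$.
\end{thm}

\subsection{Proof}

Take coefficients in $\Mod_A$. Representations of a finite poset are then modules over its incidence algebra, tensored with $A$. For a level map $p\colon J\to K$, let
\[ \Gr_p\colon\Rep(J)\to\Rep(J_p) \]
be extension of scalars along the quotient of incidence algebras which kills the arrows joining different fibres. It sends $V_{\ge b}$ to $V_{\ge b}$. The quotient is functorial for maps of pairs $(J,K)$ which are bijective on underlying sets. So $\Gr_p$ commutes coherently with induction along such maps, and in (b) it defines morphisms $\bFil(Z',\sI^j)\to\bFil(Z',\sI^j_{p_j})$.

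The next lemma is a pointwise version of the d\'evissage of \cite{PT2}.

\begin{lem}\label{detect}
An object $F\in\Rep(J)$ is split if and only if $p_!F$ and $\Gr_pF$ are split.
\end{lem}

\begin{proof}
The direct implication is clear. Put $\gr_aF=\cofib(\colim_{b<a}F(b)\to F(a))$. Then $F$ is split if and only if each $F(a)\to\gr_aF$ has a section. Indeed, split objects have such sections. Conversely, sections give a map $\bigoplus_a(\gr_aF)_{\ge a}\to F$ which is an equivalence on each $\gr_a$, hence at each $a$ by induction on $J$.

Fix $a$ and put $E=\colim_{p(b)<p(a)}F(b)$. This object maps to $F(a)$ because $p$ is a level map. There are natural equivalences
\[ F(a)/E\simeq(\Gr_pF)(a),\qquad\gr_aF\simeq\gr_a\Gr_pF,\qquad(p_!F)(p(a))/E\simeq\gr_{p(a)}p_!F, \]
as one checks on the generators $V_{\ge b}$. Thus $F(a)\to\gr_aF$ factors as
\[ F(a)\to(\Gr_pF)(a)\to\gr_a\Gr_pF. \]
The second map has a section if $\Gr_pF$ is split. The first is a pullback of $(p_!F)(p(a))\to\gr_{p(a)}p_!F$, both having fibre $E$. So it has a section if $p_!F$ is split.
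\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Induction preserves split objects, so $\bSt(-,\sI)(A)$ is a $P$-constructible sheaf. By (a) and proper base change, $\bSt(Z,\sI)$ is a finite limit of the stacks $\bSt(Z_y,\sI)$ attached to the fibres of $f$.

Fix $y$ and choose $Z'\to Z_y$ as in (b). Since $Z'$ is compact, $\Pi_\infty(Z')$ has finitely many objects up to equivalence. For each $j$, choose finitely many closed subanalytic subsets $C$ which together contain representatives of these objects, and on which $\sI^j_{p_j}$ is elementary. Pull back to $Z'$, induce to $\sI^j$, apply $\Gr_{p_j}$ and restrict to $C$. This gives a morphism
\[ \bFil(Z_y,\sI)\to\prod_{j,C}\bFil(C,\sI^j_{p_j}). \]
By Lemma~\ref{detect}, applied $e$ times, $\bSt(Z_y,\sI)$ is the preimage of $\prod_{j,C}\bSt(C,\sI^j_{p_j})$. Direct summands of perfect modules are perfect, so elementarity gives
\[ \bSt(C,\sI^j_{p_j})\simeq\bFil\bigl(C,(\sI^j)^{\mathrm{set}}\bigr). \]
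By Lemma~\ref{adm}, $\bSt(Z_y,\sI)$ is therefore a fibre product of admissible stacks. So it is admissible, and so is $\bSt(Z,\sI)$. The computation of the tangent complex in \S\ref{ss:proof} applies unchanged.
\end{proof}

\end{document}
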